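\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsthm,amssymb,amsmath,cite}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newcommand{\cl}{\operatorname{cl}}
\begin{document}

\title{Two longest cycles have a separator linear in their intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local version of Smith's conjecture, proposed by Ma, Ning and Zhao and by Buci\'c, Christoph, Pokrovskiy and Steiner, states that two longest cycles of a $2$-connected graph with $m$ common vertices can be separated by $O(m)$ vertices. We prove this conjecture. More generally, we show that $O(m+1)$ vertices separate any two paths that share $m$ vertices and are each longest between their own ends. The proof cuts one of the two paths in many places and reassembles all the pieces through a routing network built from the vacated vertices.
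\end{abstract}

\section{Introduction}
Two longest cycles of a $2$-connected graph always meet. Smith's conjecture (see Gr\"otschel~\cite{Gr}) predicts that in a $k$-connected graph they have at least $k$ common vertices. Behind it lies a local principle: if two cycles meet in few vertices but are joined by many disjoint paths, then it should be possible to lengthen one of them. This paper concerns the linear form of that principle. It was conjectured by Ma, Ning and Zhao~\cite{MNZ} and also suggested by Buci\'c, Christoph, Pokrovskiy and Steiner~\cite{BCPS}.

\begin{conjecture}[\cite{MNZ,BCPS}]\label{conj}
For some absolute constant $C$, any two longest cycles $X$ and $Y$ of a $2$-connected graph are separated by a set of at most $C|V(X)\cap V(Y)|$ vertices.
\end{conjecture}

\noindent A separating set contains every common vertex, so no smaller order of magnitude is possible.

Write $m=|V(X)\cap V(Y)|$. An elementary exchange argument gives a separator of size $O(m^2)$. The Tur\'an-type method of G.~Chen, Faudree and Gould~\cite{CFG} lowers the exponent to $5/3$. It was reduced to $8/5$ by Groenland, Longbrake, Steiner, Turcotte and Yepremyan~\cite{GLSTY}, and to $3/2$ by Ma and Zhao~\cite{MZ1}. The computer-assisted argument of D.~Chen~\cite{Ch} gives $11/8$. All these proofs find a configuration of boundedly many connecting paths that produces a longer cycle. They cannot reach a linear bound, because the connecting paths may be arranged like a graph of large degree and large girth.

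Ma, Ning and Zhao~\cite{MNZ} recently proved Smith's conjecture up to a constant factor, with $m\ge k/600$. Their argument uses the connectivity of the whole graph and does not produce a separator. They posed Conjecture~\ref{conj} as a strengthening of their theorem. Our main result confirms it.

\begin{thm}\label{thm:cycles}
Conjecture~\ref{conj} is true.
\end{thm}

We deduce this from a more general statement, which requires no connectivity and no relation between the two lengths. Call a path \emph{extremal} if no path with the same two ends is longer.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ such that, in every graph, two extremal paths with $m$ common vertices are separated by a set of at most $C_0(m+1)$ vertices.
\end{thm}

Theorem~\ref{thm:main} applies equally to two longest paths, and to a longest path and a longest cycle. Our constant is very large. We therefore recover the theorem of~\cite{MNZ} only with a worse constant, and we do not settle Smith's conjecture in its exact form.

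The exchange that we construct may use an unbounded number of connecting paths. The main difficulty is to make the outcome a single cycle. Our main tool for this is a routing theorem (Theorem~\ref{thm:network}) that needs only large constant degrees and assumes no expansion.

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:sketch} outlines the proof. Section~\ref{sec:network} proves the routing theorem. In Section~\ref{sec:units} we remove all lengths from the problem, and in Section~\ref{sec:frame} we pass to a well-connected substructure. Section~\ref{sec:moves} prepares this substructure for routing, and Section~\ref{sec:complete} finishes the proofs. Consequences and open problems appear in Section~\ref{sec:conclude}.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple; multigraphs may have loops and parallel edges. A graph is \emph{subcubic} if its maximum degree is at most three. The length $|P|$ of a path or cycle is its number of edges, and \emph{disjoint} means vertex-disjoint. A vertex set \emph{separates} two subgraphs if it meets every path from one to the other, including paths of length zero. We write $[r]=\{1,\dots,r\}$.

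We use Menger's and Hall's theorems, the integrality of flows, Chernoff's inequality, the symmetric local lemma (see~\cite{AS}), and the following standard facts.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{itemize}
\item[(1)] In a connected multigraph, every vertex set of even size is the set of odd-degree vertices of some subgraph.
\item[(2)] In a subcubic tree, any even number of leaves can be joined in pairs by disjoint paths.
\item[(3)] Every multigraph has an orientation in which the indegree and outdegree of each vertex differ by at most one.
\end{itemize}
\end{lemma}

We also need two published theorems.

\begin{thm}[K\"uhn and Osthus~\cite{KO1}]\label{thm:KO}
For every $d$, every graph of sufficiently large average degree has a $C_4$-free subgraph of average degree at least $d$.
\end{thm}

Let $S$ be a set of vertices. An \emph{$S$-connector} is a family of edge-disjoint paths with ends in $S$ such that replacing each path by an edge between its ends gives a connected multigraph on $S$. By splitting the paths, we may always assume that they have no inner vertex in $S$.

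\begin{thm}[West and Wu~\cite{WW}]\label{thm:WW}
If $S$ stays within one component of a graph whenever fewer than $10k$ edges are deleted, then the graph has $k$ edge-disjoint $S$-connectors.
\end{thm}

The last tool is a matroid version of Haxell's theorem on independent transversals~\cite{Ha}. It follows from the work of Aharoni and Berger~\cite{AB}. For convenience we give a proof by Haxell's method. The \emph{corank} of a flat is the rank of the matroid minus the rank of the flat.

\begin{lemma}\label{lem:matroid}
Let $\Lambda\ge1$. Suppose that some pairs of distinct elements of a finite matroid are declared to conflict, and that each element conflicts with at most $\Lambda$ others. If every flat of corank $j$ omits at least $2\Lambda j$ elements, then some base contains no conflicting pair.
\end{lemma}

\begin{proof}
Suppose not. Consider a largest conflict-free independent set $I$ and elements $x_1,\dots,x_s$, where $s\ge0$. Let $Y_i$ be the set of elements of $I$ that conflict with $x_i$, and let $Y_{<i}=\bigcup_{h<i}Y_h$. Call $(I;x_1,\dots,x_s)$ a \emph{chain} if $Y_1,\dots,Y_{s-1}$ are nonempty and each $x_i$ satisfies the following: it lies outside $\cl(I\setminus Y_{<i})$, and it neither equals nor conflicts with a member of $\{x_1,\dots,x_{i-1}\}\cup Y_{<i}$. In a chain the sets $Y_i$ are disjoint and no $x_i$ lies in $I$. Choose a chain for which $(|Y_1|,\dots,|Y_s|,\infty)$ is lexicographically least.

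Suppose first that every $Y_i$ is nonempty, and let $Y$ be their union. The set $\{x_1,\dots,x_s\}\cup Y$ has at most $2|Y|$ members, each of which conflicts with another member. Hence at most $2\Lambda|Y|$ elements belong to this set or conflict with a member of it. The flat $\cl(I\setminus Y)$ has corank greater than $|Y|$. So the chain can be extended, contrary to its choice.

Thus $s\ge1$ and $Y_s=\emptyset$. By maximality, $I+x_s$ contains a circuit, and this circuit meets $Y_{<s}$. Take the least $i$ for which it contains some $y\in Y_i$, and put $I'=I-y+x_s$. For $h\le i$ we have $\cl(I'\setminus Y_{<h})\subseteq\cl(I\setminus Y_{<h})$. Therefore $(I';x_1,\dots,x_i)$ is a chain, with sequence $(|Y_1|,\dots,|Y_{i-1}|,|Y_i|-1,\infty)$. This is again a contradiction.
\end{proof}

\section{Proof sketch for Theorem~\ref{thm:main}}\label{sec:sketch}
Suppose that the extremal paths $P$ and $Q$ are joined by far more than $m+1$ disjoint paths, which we call links. Close $P$ into a cycle $Z$ by an auxiliary edge.

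After possibly exchanging $P$ and $Q$, we find many disjoint subpaths of $P$, called windows, each carrying many links. They come in pairs, and the first vertices of the two windows in a pair are joined through $Q$ by a path longer than both windows together. If we cut out any nonempty set of pairs and add their joining paths, we obtain disjoint paths of total length greater than $|Z|$. We call these strands. From this point on lengths play no role: it suffices to find one cycle containing all the strands. No strand may be lost, since any one of them could be very long.

There are three obstacles.
\begin{itemize}
\item[(a)] The only way out of a strand is along the window at its end, so the windows are not available for routing.
\item[(b)] Joining the ends of strands in pairs usually creates many cycles.
\item[(c)] The graph available for routing may be disconnected.
\end{itemize}

For (a), we join a sparse set of ends through the very first link they meet. This vacates their windows, which together with pieces of $Q$ form a graph of large minimum degree.

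For (b), we orient the strands and join heads only to heads. This closes no cycle, and repeating it makes the remaining ends sparse. They are then handed to a contraction of the unused part of the graph. If that part is $K_{t,t}$-free, contracting random stars restores the degrees and we can iterate. A copy of $K_{t,t}$, on the other hand, is a switch: it can connect the paths arriving at it in any prescribed pairing. In the end, every remaining end reaches a switch. We connect the switches into an Eulerian multigraph through a reserved subgraph, and follow an Euler tour.

For (c), a minimal choice of windows makes every component of the routing graph highly connected. Each component can then complete an arbitrary pairing of its own ends to a single cycle. We arrange that each component has an even number of ends and that the strands connect the components. The components can then be treated one at a time.

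\section{Routing without closing a cycle -- networks and switches}\label{sec:network}
Throughout the paper, $t=100$ and $D$ is a sufficiently large absolute constant.

\begin{definition}\label{def:network}
A \textbf{network} is a subcubic graph together with disjoint subtrees that cover its vertices. Each of these trees is either a \textbf{node} or a \textbf{source}, and each source has a distinguished vertex, its \textbf{root}. The edges outside the trees are \textbf{wires}. Every wire joins a node to another node or to a source, and no two wires join the same two trees. Calling two trees adjacent if a wire joins them, we also require:
\begin{itemize}
\item[(N1)] every node is adjacent to at least $D$ nodes and to at most $D^{30}$ sources;
\item[(N2)] every source is adjacent to at least $\sqrt D$ nodes.
\end{itemize}
A \textbf{switch} is a subgraph, disjoint from the sources, that consists of disjoint trees $U_1,\dots,U_t,V_1,\dots,V_t$ and one wire between $U_i$ and $V_j$ for all $i,j\in[t]$.
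\end{definition}

The trees of a switch need not be nodes, and they may contain wires.

\begin{thm}\label{thm:network}
Let $\mu$ be a matching of auxiliary edges on the roots of a network, not necessarily perfect. Then the network contains a family of disjoint switches and a family of disjoint nontrivial paths such that:
\begin{itemize}
\item[(1)] every root is an end of one of the paths;
\item[(2)] each path either joins two roots and avoids the switches, or starts at a root and meets the switches exactly in its last vertex;
\item[(3)] at most one path ends in each switch;
\item[(4)] the union of the paths and $\mu$ contains no cycle.
\end{itemize}
\end{thm}

We first isolate the contraction step. Random stars were used in a similar way by K\"uhn and Osthus~\cite{KO2} to find dense minors. Here we need the conclusion for every star.

\begin{lemma}\label{lem:stars}
Let $F$ be a $K_{t,t}$-free graph with all degrees in $[0.3D,3D]$, and let $s=\lceil\log^2D\rceil$. Then $V(F)$ can be covered by disjoint stars, each of which has at most $30s$ leaves and sends edges to at least $D$ other stars.
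\end{lemma}

\begin{proof}
Any $t$ vertices have fewer than $t$ common neighbours. Counting $t$-subsets therefore gives the following.
\begin{itemize}
\item[$(*)$] If $|B|\le b$ and $\lambda b\ge2t$, then at most $t(2/\lambda)^t$ vertices have $\lambda b$ or more neighbours in $B$.
\end{itemize}

Make each vertex a \emph{centre} independently with probability $1/s$. By Chernoff's inequality and the local lemma, we can fix an outcome in which every vertex has between $0.2D/s$ and $4D/s$ neighbouring centres. Every vertex then has at least $0.2D$ neighbours that are not centres. Now let each non-centre choose a neighbouring centre, uniformly and independently. This defines the stars.

Fix a centre $z$ and expose the choices of its neighbours. The expected number of leaves of its star lies in $[s/20,15s]$. With probability $1-e^{-\Omega(s)}$, the actual number lies in $[s/40,30s]$; assume that it does. Apply $(*)$ with $b=20D$ and $\lambda=1/100$. Since $s/40>t\,200^t$, more than $20D$ non-centres are adjacent to these leaves. At least $17D$ of them have not yet had their choices exposed.

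Starting from $B=\{z\}$, expose these choices one at a time and add each chosen centre to $B$. Stop when $|B|=D+1$ or after $10D$ steps. While $|B|\le D$, statement $(*)$ shows that at most $t(20s)^t<D$ vertices have $0.1D/s$ or more neighbours in $B$. So at each step we can expose a vertex whose choice enlarges $B$ with probability at least $1/2$. With probability at least $1-e^{-D}$ we reach $|B|=D+1$, and then the star of $z$ sends edges to $D$ other stars.

Thus the star of $z$ fails with probability $e^{-\Omega(\log^2D)}$. This event depends only on choices made within distance two of $z$. It is therefore independent of all but $O(D^4)$ of the other such events, and the local lemma applies.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:network}}]
We use induction on the number of vertices that lie in nodes. If there is no source, there is nothing to prove. So assume that there are sources, and hence nodes. By deleting wires, we may assume that each source is adjacent to exactly $\lceil\sqrt D\rceil$ nodes.

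We may also assume that each node is adjacent to at most $3D$ nodes. Indeed, suppose that a node has more than $3D$ wires to other nodes. Then one of its edges has at least $D$ of these wires on each side. Otherwise, orient each of its edges away from the side with fewer than $D$ wires; a sink of this orientation shows, by subcubicity, that there are at most $3D$ wires in all. Deleting such an edge splits the node into two and leaves a network, and we repeat.

\medskip\noindent\textbf{Step 1: colouring the nodes.}
Let $\gamma=1/(200t)$ and $r=\lceil30\log_2D\rceil$. Independently, make each node an \emph{outlet} with probability $\gamma$, give it each of the \emph{colours} $0,\dots,r$ with probability $\gamma/(10r+10)$, and otherwise call it \emph{ordinary}. We require that:
\begin{itemize}
\item every source is adjacent to a node of each colour;
\item every node is adjacent to between $\gamma D/2$ and $4\gamma D$ outlets, and to at most $\gamma D/2$ coloured nodes.
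\end{itemize}
For a given source or node, the requirement fails with probability at most $\exp(-D^{1/3})$, and the dependency degree is polynomial in $D$. By the local lemma, we can satisfy all the requirements. Every node then has at least $0.9D$ ordinary neighbours. By Hall's theorem, we can assign distinct adjacent outlets to the coloured nodes. The \emph{root} of an assigned outlet is its end of the wire to its coloured node.

\medskip\noindent\textbf{Step 2: moving the ends to outlets.}
Regard each edge of $\mu$ as a \emph{thread} with two \emph{waiting} ends. Regard each unmatched root as a thread with one waiting end and one end that is never moved. For each source, fix one adjacent node of each colour. Group the sources according to their nodes of colour $0$. Each group has at most $2^r$ waiting ends.

For $i=1,\dots,r$, perform the following round. Form a multigraph whose edges are the threads. It has one vertex for each group, representing the waiting ends in that group, and one further vertex representing all other ends. Orient it as in Lemma~\ref{lem:basic}(3). Extend every waiting head through its source and along the wire to its node of colour $i$. At each node of colour $i$, consider the wires so used, and add the wire to its outlet if their number is odd. Join these wires in pairs through the node, using Lemma~\ref{lem:basic}(2).

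Every waiting head has now been joined to another head, or has reached the root of an outlet, where it stops waiting. Only one end of each thread was moved, so no cycle was closed. If a group had $a$ waiting ends, it now has at most $\lceil a/2\rceil$.

After $r$ rounds, each group has at most one waiting end. Extend it through its node of colour $0$ to the root of the assigned outlet. Each source and each coloured node was used in only one round, so the paths constructed are disjoint.

Call an outlet \emph{active} if a thread ends at its root. The threads with both ends at outlets define a matching $\mu'$ on the roots of the active outlets.

\medskip\noindent\textbf{Step 3: extracting switches.}
In the adjacency graph of the ordinary nodes, take a maximal family of disjoint copies of $K_{t,t}$. Each copy gives a switch. Delete their nodes. Then, as long as possible, \emph{prune} an ordinary node that has fewer than $0.3D$ remaining ordinary neighbours. The remaining graph $F$, which may be empty, is $K_{t,t}$-free with all degrees in $[0.3D,3D]$. Call an active outlet \emph{stranded} if it has fewer than $0.3D$ neighbours in $F$.

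We claim that the stranded outlets can be joined to distinct switches by disjoint paths of pruned nodes. Every stranded outlet has at least $0.6D$ ordinary neighbours outside $F$. Let it send one unit of flow, divided equally among them. Every pruned node has at least $0.6D$ ordinary neighbours that were removed before it. Let it divide all its incoming flow equally among those.

A node receives at most $4\gamma D/(0.6D)\le8\gamma$ directly from outlets. A pruned node has fewer than $0.3D$ neighbours pruned after it. By induction in the reverse order of pruning, it receives at most
\[
8\gamma+0.3D\cdot\frac{16\gamma}{0.6D}=16\gamma<1.
\]
A node of a switch receives at most $8\gamma+3D\cdot16\gamma/(0.6D)=88\gamma$. So a whole switch receives at most $176t\gamma<1$. The claim follows from the integrality of flows, with capacity one on each pruned node and each switch. Extend the threads at the stranded outlets along these paths, stopping at the first vertex in a switch.

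\medskip\noindent\textbf{Step 4: contraction.}
Apply Lemma~\ref{lem:stars} to $F$. The nodes and wires of each star form a tree, which we take as a new node. The new sources are the active outlets that are not stranded. Keep one wire between any two adjacent new nodes, and one between any adjacent new source and new node.

Each new source is adjacent to at least $0.3D/(30s+1)\ge\sqrt D$ new nodes. Each new node is adjacent to at least $D$ new nodes and to at most $3D(30s+1)$ new sources. So we have a network, with fewer vertices in nodes. It avoids the switches of Step~3, and it meets the paths already constructed only in its roots.

Apply the induction hypothesis with those edges of $\mu'$ that join two new roots, and concatenate the resulting paths with the earlier ones. Every wire between new nodes was a wire between old nodes, so the new switches are switches of the original network. Properties (1)--(3) are immediate. A cycle violating (4) would give a cycle formed by $\mu'$ and the paths of the new network, which is impossible.
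\end{proof}

\section{Removing the lengths}\label{sec:units}
We fix the remaining constants in the order
\[
q=D,\qquad g=D^{25},\qquad M\text{ sufficiently large in terms of }D,\qquad \rho=16M,
\]
and take $C_0$ sufficiently large in terms of all of them.

From here until the proof of Theorem~\ref{thm:main} is complete, suppose that $P$ and $Q$ are extremal paths in a graph $G$ that violate the theorem. Let $W=V(P)\cap V(Q)$ and $m=|W|$. The components of $P-W$ and of $Q-W$ are called \emph{segments}; there are at most $2(m+1)$ of them. By Menger's theorem, $G-W$ contains more than $(C_0-1)(m+1)$ disjoint paths from $P-W$ to $Q-W$ with no inner vertex on $P\cup Q$. We call them \emph{links}, and we call their ends \emph{feet}.

No two links join the same two segments. For suppose that two links do, with feet $u,u'$ on $P$ and $v,v'$ on $Q$. By symmetry, assume that $|P[u,u']|\le|Q[v,v']|$. Replacing $P[u,u']$ by the two links and $Q[v,v']$ then lengthens $P$. (This classical exchange is also used in~\cite{MNZ}.)

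The links are thus the edges of a simple bipartite graph on the segments. By Theorem~\ref{thm:KO}, we may discard some links and segments so that this graph is $C_4$-free, with $n\ge1$ vertices and $N$ edges, where $N/n$ is as large as we wish in terms of $q$ and $\rho$. From now on, only the retained links and segments are considered.

Given a direction of $P$, a \emph{window} is a subpath of a segment of $P$ that starts and ends at feet and contains exactly $q+1$ feet. We name these feet
\[
x_0,\ x_q,\ x_{q-1},\ \dots,\ x_1
\]
in the forward order, and say that the link at $x_i$ has \emph{position} $i$. The subpath from $x_1$ back to $x_q$ is the \emph{stub} of the window, and $x_1$ is its \emph{tip}.

\begin{lemma}\label{lem:units}
After possibly exchanging $P$ and $Q$, we can choose a direction of $P$, a label in $\{0,\dots,q\}$ for each segment of $Q$, and a family of disjoint windows such that:
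\begin{itemize}
\item[(1)] in every window, the link at position $i$ ends on a segment with label $i$;
\item[(2)] any two windows have links to at most one common segment of $Q$;
\item[(3)] the windows are partitioned into at least $\rho n$ pairs, called \textbf{units}, and the two links at position $0$ in a unit end on the same segment;
\item[(4)] these two links and the subpath of $Q$ between their feet form a path, the \textbf{passage} of the unit, that is longer than its two windows together; moreover, the passages are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
At least $N-2qn$ links have, on both of their segments, at least $q$ further feet on each side. For such a link $\ell$, consider the two subpaths of $P$ from its foot to the $q$th next foot in either direction. Let $a(\ell)$ be the smaller of their lengths, and define $b(\ell)$ in the same way on $Q$. By exchanging $P$ and $Q$ and choosing the direction of $P$, we may assume that at least $(N-2qn)/4$ links satisfy $a(\ell)\le b(\ell)$, with $a(\ell)$ attained in the forward direction. Each of these links has position $0$ in a window of length $a(\ell)$.

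Label the segments of $Q$ uniformly and independently. The links of a window end on distinct segments, so the window satisfies (1) with probability $(q+1)^{-q-1}$. Fix a labelling for which at least this proportion of our windows satisfy (1).

From these, greedily select disjoint windows whose links at position $0$, when they end on the same segment of $Q$, are more than $2q$ places apart in the order of its feet. Each selection excludes at most $6q$ other windows. On each segment with label $0$, pair the selected links consecutively, discarding at most one. The number of pairs is at least
\[
\frac{N-2qn}{8(6q+1)(q+1)^{q+1}}-n\ge\rho n.
\]
The passages are disjoint. The passage of a pair $\ell,\ell'$ has length at least $2+b(\ell)+b(\ell')>a(\ell)+a(\ell')$. Finally, (2) holds because the graph of segments and links is simple and $C_4$-free.
\end{proof}

Let $Z$ be the cycle obtained from $P$ by adding an auxiliary edge $e_0$ between its ends. Let $A$ be a nonempty set of units. Delete from $Z$ the edges and inner vertices of the windows of $A$. Each remaining arc runs forward from the tip of one window to the vertex $x_0$ of the next. Adding the passages of $A$ therefore joins these arcs in pairs, and closes no cycle. We call the resulting disjoint paths the \emph{strands} of $A$. Their ends are exactly the tips of the stubs of $A$.

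\begin{lemma}\label{lem:goal}
For every nonempty set $A$ of units, no cycle of $G+e_0$ contains all the strands of $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:units}(4), such a cycle would be longer than $Z$. It would also contain $e_0$. Deleting $e_0$ would leave a path longer than $P$ with the same ends.
\end{proof}

The rest of the proof constructs a cycle that contradicts Lemma~\ref{lem:goal}. We work inside the union of $Z$, the segments of $Q$ and the links. Note that this union is subcubic.

\section{A well-connected substructure}\label{sec:frame}
A \emph{frame} consists of a nonempty set $A$ of units and a family of disjoint subpaths of segments of $Q$, called \emph{rails}. We require that every link of every stub of $A$ ends on a rail, and that every rail receives such a link. We then say that the stub \emph{meets} the rail. A rail inherits the label of its segment, and it orders the stubs that meet it. By Lemma~\ref{lem:units}, each stub meets exactly one rail with each label in $[q]$, and two stubs meet at most one common rail.

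Join two stubs of $A$ if they meet a common rail with label at least $2$. The components of the resulting graph are the \emph{clusters} of the frame. A partition of the stubs \emph{splits} a pair of stubs if they lie in different classes. We identify a unit with its pair of stubs.

\begin{lemma}\label{lem:frame}
There is a frame with the following properties.
\begin{itemize}
\item[(1)] Every rail meets at least $4M$ stubs.
\item[(2)] Suppose that a cluster is partitioned into $p$ classes, each containing all the stubs of some rail. Then at least $M(p-1)$ pairs that are consecutive on rails with label at least $2$ are split.
\item[(3)] Suppose that the stubs are partitioned into $p$ nonempty unions of clusters. Let $u$ be the number of split units, and let $j$ be the number of split pairs that are consecutive on rails with label $1$. Then $u+j\ge M(p-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
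We choose a minimal dense frame, in the spirit of Mader~\cite{Ma}. Let $\psi(x)=\max\{x/2,\,x-M\}$ for $x\ge0$. This function is convex and vanishes at $0$, so it is superadditive. Its slope is at least $1/2$, and $\psi(x)=x-M$ for $x\ge2M$.

For a frame, let $f_1$ be the number of rails with label $1$. For a cluster $\Gamma$, let $f(\Gamma)$ be the number of rails with label at least $2$ that its stubs meet. Put
\[
\varphi=f_1+\sum_\Gamma\psi(f(\Gamma)).
\]
Call the frame \emph{dense} if $|A|\ge\rho\,\psi(\varphi)$. The set of all units, with whole segments as rails, is dense by Lemma~\ref{lem:units}(3). Choose a dense frame with $|A|$ minimum and, subject to this, with $\varphi$ minimum. By superadditivity, deleting units, together with the rails that no longer meet a stub, does not increase $\varphi$.

(1) Suppose that a rail meets fewer than $4M$ stubs, and delete their units. Since $|A|\ge\rho/4=4M$, some unit remains. A rail is lost, so $\varphi$ falls by at least $1/2$, and $\rho\,\psi(\varphi)$ falls by at least $4M$. The new frame is dense, a contradiction.

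The stubs of one rail meet distinct rails of any other label. So it follows from (1) that they meet at least $4M$ rails with label at least $2$.

(2) Let $\Gamma$ be the cluster, and suppose that $j$ such pairs are split. For each of them, cut the rail by deleting an edge between the two feet. We get a new frame, in which $\Gamma$ falls into clusters that refine the partition. If the $i$th class now meets $y_i$ rails with label at least $2$, then $y_i\ge4M$ and $\sum_i y_i=f(\Gamma)+j$. The change in $\varphi$ is at most
\[
\sum_{i=1}^p\psi(y_i)-\psi(f(\Gamma))=j-M(p-1).
\]
By the choice of the frame, this is nonnegative.

(3) We may assume that $p\ge2$. Let $A_i$ be the set of units with both stubs in the $i$th class. Let $y_i$ be the number of rails with label $1$ met by this class, plus the sum of $\psi(f(\Gamma))$ over its clusters. Then $y_i\ge3M$ and $\sum_i y_i\le\varphi+j$. As $A_i\ne A$, minimality gives $|A_i|\le\rho\,\psi(y_i)=\rho(y_i-M)$. Hence
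\[
\rho(\varphi-M)-u\le|A|-u=\sum_{i=1}^p|A_i|\le\rho(\varphi+j-pM),
\]
which gives $j+u/\rho\ge M(p-1)$.
\end{proof}

\section{Preparing the clusters}\label{sec:moves}
Fix the frame of Lemma~\ref{lem:frame}, with set of units $A$. From now on, stubs and strands are those of $A$ unless we say otherwise. The rails have three different roles.
\begin{itemize}
\item Rails with label $1$ are used to join strands.
\item Each rail with label in $\{2,\dots,q-40\}$ is divided into \emph{cells}. To do this, split its stubs into consecutive groups of between $g$ and $2g$ stubs, and take the minimal subpath containing the feet of each group. This is possible as $4M\ge g$.
\item For $k\in[40]$, the rails with label $q-40+k$ are the \emph{$k$-anchors}. We write $\alpha_k(\sigma)$ for the $k$-anchor met by a stub $\sigma$.
\end{itemize}

\subsection{Local moves}
We modify the strands by two kinds of \emph{moves}. Each move \emph{removes} the tips of two stubs $\sigma,\tau$, in the sense that they cease to be ends.
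\begin{itemize}
\item A \emph{join} is allowed when $\sigma$ and $\tau$ are at most four places apart on a rail with label $1$, and their tips belong to different strands. It adds the path between the tips formed by the two links at position $1$ and the rail between them. It destroys two strands and creates one path. We say that $\sigma$ and $\tau$ are \emph{vacated}.
\item A \emph{cancellation} of a unit $\{\sigma,\tau\}$ deletes its passage and restores its two windows. It destroys the strands that contain its passage or one of its tips, of which there are at most three. In their place it creates the new strands of $A\setminus\{\{\sigma,\tau\}\}$.
\end{itemize}
In both cases, the destroyed paths pair up a set of tips, and the created paths pair up the same set without the tips of $\sigma$ and $\tau$. The union of these two matchings contains a path from the tip of $\sigma$ to the tip of $\tau$. Consequently:
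\begin{itemize}
\item[$(\dagger)$] if a partition splits the two stubs of a move, then it also splits the stubs at the ends of some path destroyed or created by that move.
\end{itemize}

Every stub can be vacated by a join. We also need to vacate two stubs $\sigma,\tau$ simultaneously when they meet a common rail with label at least $2$. Their rails with label $1$ are then different, and each has at least four candidates for a partner. Write $\pi(\sigma)$ for the stub at the other end of the strand of $\sigma$. Join $\sigma$ to some $\sigma^*\ne\pi(\sigma)$, and join $\tau$ to some $\tau^*\notin\{\pi(\tau),\pi(\sigma),\pi(\sigma^*)\}$. This closes no cycle, and we call it a \emph{double join}.

We measure distances between stubs in an auxiliary graph. In it, two stubs are adjacent if they are consecutive on a rail, or form a unit, or have consecutive windows on $Z$ among the windows of $A$. Its maximum degree is at most $2q+3$, so a ball of radius $20$ contains at most $D^{22}$ stubs. The stubs at the two ends of a strand are at distance at most three.

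Say that a move or double join as above is \emph{based at} $\sigma$; it may equally be based at $\tau$. Every strand that it destroys has an end within distance five of the base. So does every stub with a foot on a rail subpath that it adds. Hence:
\begin{itemize}
\item[$(\ddagger)$] moves and double joins whose bases are pairwise more than $20$ apart destroy disjoint sets of strands and add disjoint paths. They can therefore be performed independently, and together they close no cycle.
\end{itemize}

\subsection{Choosing the moves}
Let $k\in[40]$, and let $\sigma,\tau$ be consecutive on a rail $T$ with label at least $2$. Suppose that $\alpha_k(\sigma)\ne\alpha_k(\tau)$. Their \emph{$k$-bridge} is the path that goes from $\alpha_k(\sigma)$ by a link to $\sigma$, along $\sigma$ and by a link to $T$, along $T$ to the link of $\tau$, and then in the same way through $\tau$ to $\alpha_k(\tau)$. It avoids both tips.

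\begin{lemma}\label{lem:prepare}
We can perform a set of moves, turning the strands into a family $\mathcal L$ of disjoint paths, and choose a family of bridges such that the following hold. Here a cell is called \textbf{good} if it meets no chosen bridge.
\begin{itemize}
\item[(1)] Regard each path of $\mathcal L$ as an edge between the clusters of its ends. The resulting multigraph on the clusters is connected, and all its degrees are even and positive.
\item[(2)] For each cluster and each $k\in[40]$, the $k$-anchors of the cluster and its chosen $k$-bridges have a connected union.
\item[(3)] Every stub meets at least $D-42$ good cells.
\item[(4)] Every good cell is assigned $D$ of the stubs that meet it.
\item[(5)] The stubs of the chosen bridges and the assigned stubs are all distinct and vacated. None of them belongs to a cancelled unit.
\end{itemize}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:matroid} twice.

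\medskip\noindent\textbf{Step 1.}
We define $42$ multigraphs, whose edges we call \emph{items}. For each stub $\sigma$, we introduce the following items with base $\sigma$.
\begin{itemize}
\item Each move that removes the tip of $\sigma$ gives a \emph{parity item}. It is an edge between the clusters of the two stubs of the move.
\item Each such move, together with a path that it destroys or creates, gives a \emph{strand item}. It is an edge between the clusters of the ends of that path.
\item For $k\in[40]$, each stub $\tau$ consecutive with $\sigma$ on a rail with label at least $2$ gives a \emph{$k$-item}. It is an edge between $\alpha_k(\sigma)$ and $\alpha_k(\tau)$.
\end{itemize}
The parity items and the strand items form two multigraphs on the clusters, and the $k$-items form a multigraph on the $k$-anchors. We use the direct sum of their cycle matroids.

Partition the clusters into $p$ classes, and consider a split pair $\sigma,\tau$ counted in Lemma~\ref{lem:frame}(3). It is the pair of a move, unless $\sigma$ and $\tau$ are consecutive on a rail with label $1$ and $\pi(\sigma)=\tau$. In that case, take a third stub next to one of them on that rail. It can be joined to either, and one of these two joins is split. So in all cases $\sigma$ or $\tau$ is the base of a parity item between different classes. By $(\dagger)$, it is also the base of a strand item between different classes. A stub lies in at most three of the counted pairs. Hence at least $M(p-1)/3$ items of each of these two kinds join different classes.

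Similarly, partition the $k$-anchors of one cluster into $p$ classes. This induces a partition of its stubs through $\alpha_k$. By Lemma~\ref{lem:frame}(2), at least $M(p-1)$ of the $k$-items join different classes.

It follows that every flat of corank $j$ omits at least $Mj/3$ items. It also follows that a base of the matroid consists of two spanning trees on the clusters, together with a spanning tree on the $k$-anchors of each cluster for each $k$.

Let two items conflict if their bases are at distance at most $5g$. Each item conflicts with a number of others that is bounded in terms of $D$ alone. As $M$ is large, Lemma~\ref{lem:matroid} gives a conflict-free base of the matroid. We call its items \emph{chosen}.

No chosen item is a loop, so each chosen $k$-item defines a $k$-bridge. We choose these bridges, which gives (2). A bridge meets at most two cells, and they lie on the same rail. Suppose that a stub met two cells that are not good. These cells lie on different rails, so they meet different bridges. The bases of these bridges are within distance $4g+2<5g$ of each other, which is impossible. Each stub meets $q-41$ cells, so (3) follows.

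\medskip\noindent\textbf{Step 2.}
Call a stub \emph{available} if it is at distance more than $20$ from the base of every chosen item. The stubs of a cell are within distance $2g$ of each other. So at most one chosen item has its base within distance $20$ of any of them, and every cell meets at least $g-D^{22}\ge g/2$ available stubs.

Consider the pairs $(R,\sigma)$, where $R$ is a good cell and $\sigma$ is an available stub meeting it. Call a set of pairs independent if it contains at most $D$ pairs with each $R$. This defines a matroid, in which a flat of corank $j$ omits at least
\[
\frac jD\Bigl(\frac g2-D\Bigr)\ge2D^{23}j
\]
pairs. Let two pairs conflict if their stubs are equal or at distance at most $20$. Each pair conflicts with at most $qD^{22}=D^{23}$ others. A conflict-free base gives the assignment in (4), with the assigned stubs pairwise more than $20$ apart.

\medskip\noindent\textbf{Step 3.}
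Vacate each assigned stub by a join, and vacate the two stubs of each chosen bridge by a double join. For each chosen strand item, perform its move if its path is created by that move, and do nothing otherwise.

The number of remaining ends is even, so an even number of clusters contain an odd number of ends. Apply Lemma~\ref{lem:basic}(1) to these clusters in the tree of chosen parity items, and perform the moves of the resulting subgraph. Now every cluster contains an even number of ends.

All the bases involved are pairwise more than $20$ apart. By $(\ddagger)$, the result is a nonempty family $\mathcal L$ of disjoint paths, and it includes the path of every chosen strand item. This proves (1). It also proves (5), since cancelling a unit and vacating one of its stubs would destroy a common strand.
\end{proof}

\section{Completing the proofs of Theorems~\ref{thm:cycles} and~\ref{thm:main}}\label{sec:complete}
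Take $\mathcal L$, the bridges and the assignment from Lemma~\ref{lem:prepare}. The \emph{territory} of a cluster is the union of its stubs, their links at positions at least $2$, and the rails on which those links end. Different clusters have disjoint territories. The paths of $\mathcal L$ meet a territory only in tips and in stubs of cancelled units.

\begin{lemma}\label{lem:close}
Let $\Gamma$ be a cluster, and let $\mu$ be any perfect matching of auxiliary edges on the ends of $\mathcal L$ in $\Gamma$. Then the territory of $\Gamma$ contains disjoint paths that join these ends in pairs, have no inner vertex on $\mathcal L$, and together with $\mu$ form a single cycle.
\end{lemma}

\begin{proof}
\textbf{Step 1: the network.}
Take the good cells of $\Gamma$ as nodes. Each stub of $\Gamma$ whose tip is an end of $\mathcal L$ gives a source, namely its subpath from position $1$ to position $q-40$, rooted at the tip. Its wires are its links to good cells.

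For each stub $\sigma$ assigned to a good cell $R$, choose another good cell $R'$ met by $\sigma$. The links from $\sigma$ to $R$ and $R'$, together with the subpath of $\sigma$ between them, form a wire from $R$ to $R'$.

Suppressing the inner vertices of the wires gives a network. Indeed, two stubs meet at most one common rail, so there are no parallel wires. Properties (N1) and (N2) follow from Lemma~\ref{lem:prepare}(3)--(5) and $2g\le D^{30}$. The network meets $\mathcal L$ only in its roots.

Apply Theorem~\ref{thm:network}, and then restore the suppressed vertices. Since $\mu$ is perfect and nonempty, its union with the resulting paths is a nonempty family of disjoint paths, each joining two different switches. Call them \emph{threads}. At most one thread ends in each switch.

\medskip\noindent\textbf{Step 2: connecting the switches.}
In each switch, name the trees $U_i,V_j$ so that the thread, if there is one, ends in $U_{41}$. For $k\in[40]$, the wire between $U_k$ and $V_k$ runs along an assigned stub $\sigma$. Start at the foot of larger position on this wire, continue along $\sigma$ to position $q-40+k$, and follow the link to $\alpha_k(\sigma)$. Call this path the \emph{$k$th lead} of the switch.

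Let $H$ be the union of the anchors and chosen bridges of $\Gamma$ and all the leads. By Lemma~\ref{lem:prepare}(5) and the definition of a good cell, $H$ avoids $\mathcal L$ and meets the network only in the first vertices of the leads. For each switch, identify the first vertices of its $40$ leads into one vertex. Let $H'$ be the resulting graph, and let $S$ be the set of these new vertices. All vertices of $H'$ outside $S$ have degree at most three.

For $k\in[40]$, let $H_k\subseteq H'$ be the union of the $k$-anchors, the chosen $k$-bridges and the $k$th leads. It contains $S$, and it is connected by Lemma~\ref{lem:prepare}(2). The bridges and leads use distinct stubs, so they are pairwise edge-disjoint. The anchors are disjoint. Hence every edge lies in at most two of the graphs $H_k$, and deleting fewer than $20$ edges leaves some $H_k$ intact.

By Theorem~\ref{thm:WW}, $H'$ has two edge-disjoint $S$-connectors. Their paths have no common inner vertex, because such a vertex would have degree at least four.

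\medskip\noindent\textbf{Step 3: an Euler tour.}
Regard the threads and the paths of the first connector as the edges of a multigraph on the switches. It is connected. By Lemma~\ref{lem:basic}(1), we can add some paths of the second connector to make all its degrees even. Take an Euler tour. At each switch, the tour pairs up the paths that end there, and it remains to realize this pairing inside the switch.

Each lead is used by at most one path. Extend a path arriving by the $k$th lead along the wire $U_kV_k$ into $U_k$. The paths now end in distinct trees among $U_1,\dots,U_{41}$. For each pair, ending in $U_i$ and $U_j$ say, take a separate tree $V_h$ with $h>41$, and join the two ends through $U_i$, $V_h$ and $U_j$. There are at most $20$ pairs, so there are enough trees. The Euler tour becomes a single cycle containing all the threads, and hence all of $\mu$.
\end{proof}

The last step treats the clusters one after another, as in Fink's proof that perfect matchings of hypercubes extend to Hamilton cycles~\cite{Fi}.

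\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:main}}]
By Lemma~\ref{lem:prepare}(1), the multigraph formed by $\mathcal L$ on the clusters has an Euler tour. Its transitions give, for each cluster, a perfect matching of auxiliary edges on the ends in that cluster. These matchings and $\mathcal L$ together form a single cycle.

Take the clusters in turn. Delete the auxiliary edges of the current cluster $\Gamma$ from the cycle. The remaining paths define a perfect matching $\mu$ on the ends in $\Gamma$. Adding the paths given by Lemma~\ref{lem:close} restores a single cycle, since the territories are disjoint.

After the last cluster, we have a cycle of $G+e_0$ that contains $\mathcal L$. Let $A'$ be the set of units of $A$ that were not cancelled. It is nonempty because $\mathcal L$ has ends, and $\mathcal L$ is obtained from the strands of $A'$ by joins. So our cycle contains all the strands of $A'$, contradicting Lemma~\ref{lem:goal}.
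\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem~\ref{thm:cycles}}]
Deleting an edge from a longest cycle leaves an extremal path with the same vertex set. Two longest cycles of a $2$-connected graph have $m\ge1$ common vertices. So Theorem~\ref{thm:main} gives a separating set of size at most $2C_0m$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}
We have shown that the number of vertices needed to separate two longest cycles of a $2$-connected graph is, up to an absolute constant, the number of vertices they share. We end with two consequences and some questions.

\subsection{Intersections in highly connected graphs}
In a $k$-connected graph, an extremal path with distinct ends $a,b$ has more than $k$ vertices. To see this, greedily choose a path with $k$ vertices that starts at $a$ and avoids $b$. Then continue it to $b$ in the graph without its first $k-1$ vertices. Two sets of at least $k$ vertices cannot be separated by fewer than $k$ vertices, so Theorem~\ref{thm:main} gives the following.

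\begin{cor}
Any two nontrivial extremal paths in a $k$-connected graph have at least $k/C_0-1$ common vertices.
\end{cor}

This contains linear bounds for two longest cycles and for two longest paths, both first proved in~\cite{MNZ}. It also gives a linear bound for a longest path and a longest cycle, for which the bound $k$ was recently conjectured in~\cite{PC}.

\subsection{Transversals}
Let $\operatorname{lct}(G)$ be the least size of a set meeting every longest cycle of $G$. In a $2$-connected graph, a set that separates two longest cycles meets every longest cycle, since each of them intersects both; this observation is used in~\cite{GLSTY}. We obtain the following.

\begin{cor}
Any two longest cycles of a $2$-connected graph $G$ have at least $\operatorname{lct}(G)/(2C_0)$ common vertices.
\end{cor}

The same proof works for longest paths in connected graphs. Wang and Zhao~\cite{WZ} showed that these transversal numbers can be arbitrarily large. By the corollary, this can happen only when all pairwise intersections are proportionally large.

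One motivation for Conjecture~\ref{conj} was that it implies a cycle of length $\Omega(n^{2/3})$ in every connected vertex-transitive graph on $n\ge3$ vertices. That consequence has since been superseded by the linear bound of Ma and Zhao~\cite{MZ2}.

\subsection{Some further problems}
It would be interesting to determine the best constant $C$ in Conjecture~\ref{conj}. It exceeds $1$. If $xy$ is an edge of the Petersen graph, then a $9$-cycle avoiding $x$ and a $9$-cycle avoiding $y$ share eight vertices, while nine are needed to separate them. We expect the true constant to be small.

Smith's conjecture asks for something different. It says that the common vertices are at least as numerous as a smallest vertex cut anywhere in the graph. In view of the Petersen graph, a proof cannot rely only on cuts that separate the two cycles.

\end{document}
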